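\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Shear viscosity of QED at finite density: leading-log bounds and an analytic leading-order result for the dense plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shear viscosity of a massless QED plasma is obtained from the linearized Boltzmann equation without restricting the trial function. At leading-log order we bound it from both sides for every chemical potential. A small chemical potential lowers it by the factor $1-(0.105\pm0.003)\mu^2/T^2$, contrary to the enhancement reported earlier. For $e\mu\ll T\ll\mu$ we solve the complete leading-order problem through three orders beyond the leading logarithm. The result exceeds the standard formula for a degenerate relativistic electron gas by a factor that tends to $5/3$.
\end{abstract}

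\section{Introduction}

Plasmas with a net fermion density occur in heavy-ion collisions and in compact stars. At weak coupling their shear viscosity $\eta$ follows from kinetic theory, and QED is the simplest gauge theory in which its density dependence can be studied.

The Boltzmann equation is usually solved variationally \cite{BMPR}. At $\mu=0$, Arnold, Moore and Yaffe obtained the leading logarithm \cite{AMY1} and the complete leading order \cite{AMY2}, and most of the next order is also known \cite{GMT}. For QED at small $\mu$, Liu, Hou and Li \cite{LHL} used one trial function and reported a leading-log factor $1+0.13\mu^2/T^2$. A one-loop Kubo estimate gave a similar enhancement \cite{Kubo}. For QCD at finite $\mu$ there are numerical solutions at leading log \cite{Chen,DM1}, and Danhoni and Moore have extended them to leading and almost next-to-leading order \cite{DM2}. For a degenerate plasma, the reference result is that of Heiselberg and Pethick \cite{HP}, worked out for electrons by Shternin \cite{Sh}. It includes dynamical screening, but keeps only fermion--fermion scattering and one trial function.

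A trial function gives only a lower bound on $\eta$. It does not determine the sign of a small correction, and it may miss the leading coefficient altogether. In this paper we supply the upper bounds and find that both problems occur.

At leading log, write $\eta=\kappa T^3/(e^4\ln e^{-1})$. We bound $\kappa$ for all $\mu/T$ and prove
\begin{equation}\label{main1}
\kappa=\kappa(0)\Big[1+c\,\frac{\mu^2}{T^2}+O\Big(\frac{\mu^4}{T^4}\Big)\Big],\qquad -0.108<c<-0.102 .
\end{equation}
For $m_D\ll T\ll\mu$, with $m_D$ the Debye mass, we include all leading-order processes and find
\begin{equation}\label{main2}
\eta=\frac{4\pi\mu^4}{45e^4T\Lambda},\qquad
\Lambda\simeq L+1.97-\frac{0.022}{L+0.29}-\frac{2\pi^2T}{3\mu},\qquad L=\ln\frac{2T}{m_D}.
\end{equation}
Refs.~\cite{HP,Sh} have $\Lambda=\frac53L+2.41$ here. The unit coefficient of $L$ is implicit in the leading-log functional of Ref.~\cite{DM1}, which also notes that a single trial function deteriorates as $\mu$ grows. To our knowledge the other terms of (\ref{main2}), and the result (\ref{main1}), are new.

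Section 2 states the variational problem and Section 3 reduces the collision terms. Section 4 solves the problem, and Section 5 discusses the results.

We set $T=1$ in the derivations and take $\mu\ge0$. Electrons are massless, and their net charge is neutralized by an inert background. The labels $+,-,\gamma$ denote electrons, positrons and photons. Integrals without limits or measure are over $p\in(0,\infty)$.

\section{Boltzmann equation and viscosity}

The equilibrium distributions are $f_\pm=1/(e^{p\mp\mu}+1)$ and $b=1/(e^p-1)$. Define
\[
w_\pm=f_\pm(1-f_\pm),\qquad w_\gamma=b(1+b),\qquad S_a=p^3w_a .
\]
The departure from equilibrium is $\chi^a_{ij}(\mathbf p)=\chi_a(p)I_{ij}(\hat{\mathbf p})$, where $I_{ij}=\sqrt{3/2}\,(\hat p_i\hat p_j-\delta_{ij}/3)$. We use the effective kinetic theory of Refs.~\cite{AMY1,AMY2}, which applies for $m_D\ll T$; its finite-$\mu$ form is given in Ref.~\cite{DM2}. In this theory
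\begin{equation}\label{var}
\eta=\frac1{15}\sup_\chi\big[2(\chi,S)-(\chi,\mathcal C\chi)\big],\qquad
(\chi,S)=\frac1{\pi^2}\sum_a\int S_a\chi_a .
\end{equation}
The $2\to2$ processes contribute
\begin{align}\label{coll}
(\chi,\mathcal C\chi)=\frac1{(4\pi)^6}&\int_0^\infty\! dq\int_{-q}^q\! d\omega\int_{\frac{q-\omega}2}^\infty\! dp\int_{\frac{q+\omega}2}^\infty\! dk\int_0^{2\pi}\! d\phi\nonumber\\
&\times\sum_{abcd}|\mathcal M^{ab}_{cd}|^2f_af_b(1\pm f_c)(1\pm f_d)\,\Delta^2 .
\end{align}
Here $\mathbf q=\mathbf p'-\mathbf p$, $\omega=p'-p$, and $\phi$ is the relative azimuth of $\mathbf p$ and $\mathbf k$ about $\mathbf q$. The matrix elements are summed over spins, and $\Delta_{ij}$ is the change of the total $\chi_{ij}$ in the collision.

At complete leading order there are also collinear $1\leftrightarrow2$ processes. We need only their form: they add the integral of
\begin{equation}\label{split}
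[\chi_a(p+k)-\chi_b(p)-\chi_c(k)]^2
\end{equation}
against a non-negative rate.

\section{Collision terms}

\subsection{Boson-exchange processes}

Let $z=\omega/q$, $z_\perp=\sqrt{1-z^2}$ and $q_\perp=qz_\perp$. For $q\ll p,k$, each ordered pair of charged species enters (\ref{coll}) with
\begin{equation}\label{soft}
128e^4\frac{p^2k^2}{q^4}\,|G_L-G_T\cos\phi|^2,\qquad
G_{L,T}=\frac{q_\perp^2}{q_\perp^2+m_D^2\Pi_{L,T}} .
\end{equation}
The Debye mass is $m_D^2=e^2(1/3+\mu^2/\pi^2)$. The hard-thermal-loop functions, evaluated at $z+i0$, are
\begin{equation}\label{Pi}
\Pi_L=(1-z^2)\Big(1-\frac z2\ln\frac{z+1}{z-1}\Big)=\int_0^1\!dv\,\frac{v^2(1-z^2)}{v^2-z^2},\qquad
\Pi_T=\frac{1-\Pi_L}2 .
\end{equation}

To first order in $q$, the change of $\chi_{ij}$ along one line is $(q\chi/p)\,Z_{ij}(\hat{\mathbf p},\lambda)$, where $\lambda=p\chi'/\chi$ and
\[
Z_{ij}(\hat{\mathbf p},\lambda)=\big[(\hat{\mathbf q}-z\hat{\mathbf p})\cdot\nabla_{\hat{\mathbf p}}+\lambda z\big]I_{ij}(\hat{\mathbf p}).
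\]
The addition theorem reads
\begin{equation}\label{add}
I_{ij}(\hat{\mathbf p})I_{ij}(\hat{\mathbf k})=P_2(z)^2+3z^2z_\perp^2\cos\phi+\tfrac34z_\perp^4\cos2\phi .
\end{equation}
The operator in $Z_{ij}$ acts on each of the three amplitudes in (\ref{add}) as $z_\perp^2\partial_z+\lambda z$. Hence
\begin{gather}
Z_{ij}(\hat{\mathbf p},\lambda_1)Z_{ij}(\hat{\mathbf k},\lambda_2)=\sum_{m=0}^2Z_m(\lambda_1)Z_m(\lambda_2)\cos m\phi,\label{ZZ}\\
Z_0=z[3z_\perp^2+\lambda P_2(z)],\quad Z_1=\sqrt3\,z_\perp[1+(\lambda-2)z^2],\quad Z_2=\tfrac{\sqrt3}2(\lambda-2)zz_\perp^2,\nonumber
\end{gather}
with $\sum_mZ_m(\lambda)^2=3z_\perp^2+\lambda^2z^2$.

At leading log, $G_{L,T}=1$ and $\int dq/q=\ln e^{-1}$. The averages of $(1-\cos\phi)^2\cos m\phi$ are $\frac32,-1,\frac14$ for $m=0,1,2$. With these weights (\ref{ZZ}) integrates to zero over $z$, so the cross term between the two lines vanishes. The remainder is
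\begin{equation}\label{LLa}
(\chi,\mathcal C\chi)^{(a)}=\frac{e^4\ln e^{-1}}{8\pi^5}\,A\sum_\pm\int w_\pm\mathcal E(\chi_\pm),
\end{equation}
where
\[
A=\int p^2(w_++w_-)=\frac{\pi^2}3+\mu^2,\qquad
\mathcal E(\chi,\psi)=p^2\chi'\psi'+6\chi\psi,\qquad \mathcal E(\chi)=\mathcal E(\chi,\chi).
\]

\subsection{Pair production and Compton scattering}

Near a fermion pole, $|\mathcal M|^2=16e^4pk(1-\cos\phi)/q^2$, and each line converts a fermion into a photon of the same momentum, or the reverse. The cross term again vanishes, by (\ref{add}). Counting labelings, poles and lines, $[\chi_\pm(p)-\chi_\gamma(p)]^2$ occurs eight times in Compton scattering and eight times in the pair processes.

The statistical factors obey
\[
f_\pm(1+b)=\frac{b+f_\pm}{1+e^{\mp\mu}},\qquad b(1-f_\pm)=\frac{b+f_\pm}{1+e^{\pm\mu}} .
\]
In every process the two denominators multiply to $4\cosh^2(\mu/2)$. Put $g_\pm=p(b+f_\pm)$. The $k$ integration gives $\int(g_++g_-)=(\pi^2+\mu^2)/2$, so
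\begin{equation}\label{LLb}
(\chi,\mathcal C\chi)^{(b)}=\frac{e^4\ln e^{-1}}{8\pi^5}\,B\sum_\pm\int g_\pm(\chi_\pm-\chi_\gamma)^2,\qquad
B=\frac{\pi^2+\mu^2}{8\cosh^2(\mu/2)} .
\end{equation}
Equations (\ref{LLa}) and (\ref{LLb}) are the Abelian counterparts of the terms in Ref.~\cite{DM1}. At $\mu=0$ they reproduce Ref.~\cite{AMY1}.

\subsection{M\o ller scattering near the Fermi surface}

Now take $\mu\gg1$ and keep the screening. If $\chi_+$ varies by order one across the thermal layer, its collision term is of order $\mu^2$ times that of a constant. This dominant term vanishes only for constant $\chi_+$, because $I_{ij}(\hat{\mathbf p})$ and $I_{ij}(\hat{\mathbf k})$ are generically independent. Up to normalization, the solution therefore has the form
\begin{equation}\label{ans}
\chi_+=1+h(p-\mu)/\mu .
\end{equation}
The function $h$ must be kept, since it contributes to $\Delta$ at the same order as the deflection.

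Let $x=(p+p')/2-\mu$ and $x'=(k+k')/2-\mu$. The statistical factor in (\ref{coll}) is
\begin{equation}\label{stat}
\frac1{4\,(\cosh x+\cosh\frac\omega2)(\cosh x'+\cosh\frac\omega2)} .
\end{equation}
Its integral over $x,x'$ is $\rho(\omega)=(\omega/2)^2/\sinh^2(\omega/2)$. At fixed $\omega$, the variables $x$ and $x'$ are independent and identically distributed. Let $\bar\lambda(\omega)$ and $v(\omega)$ be the mean and variance of
\[
\lambda(x)=\frac{h(x+\omega/2)-h(x-\omega/2)}\omega .
\]
For $q\ll\mu$ we have $\Delta=(q/\mu)[Z(\hat{\mathbf p},\lambda(x))-Z(\hat{\mathbf k},\lambda(x'))]$. By (\ref{ZZ}),
\[
\langle\Delta^2\rangle=\frac{2q^2}{\mu^2}\Big[Z_1(\bar\lambda)^2(1-\cos\phi)+Z_2(\bar\lambda)^2(1-\cos2\phi)+z^2v\Big].
\]
Insert this and (\ref{soft}) into (\ref{coll}), and replace $q$ by $\omega/z$. The result is
\begin{gather}
(\chi,\mathcal C\chi)=\frac{3e^4\mu^2}{4\pi^5}\,\Lambda[h],\label{norm}\\
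\Lambda[h]=\int_0^\infty\!\frac{d\omega}\omega\,\rho\int_0^1\!dz\Big\{z_\perp^2[1+(\bar\lambda-2)z^2]^2X+\tfrac14(\bar\lambda-2)^2z^2z_\perp^4Y+\tfrac13z^2vW\Big\},\label{Lam}
\end{gather}
where
\[
W=|G_L|^2+\tfrac12|G_T|^2,\qquad X=W+{\rm Re}\,G_LG_T^*,\qquad Y=|G_L|^2+\tfrac14|G_T|^2 .
\]
For $h=2x$, which corresponds to $\chi_+\propto p^2$, this is Eq.~(10) of Ref.~\cite{Sh} in the ultrarelativistic limit.

We also need the first correction in $1/\mu$, evaluated at the minimizer of (\ref{Lam}). That minimizer can be taken odd, since $\Lambda[h]$ is convex and invariant under $h(x)\to-h(-x)$. In the region $q\ll\mu$, expand in $\varepsilon=1/\mu$ with momenta measured in units of $\mu$. For odd $h$, the substitution $(\varepsilon,x,x')\to-(\varepsilon,x,x')$ only exchanges the initial and final states, and it preserves (\ref{stat}). This region thus gives no term linear in $1/\mu$.

In the region $q\sim\mu$ we may drop $h$ and the screening, and place all four momenta on the Fermi surface. The M\o ller matrix element is
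\[
8e^4\Big[\frac{s^2+u^2}{t^2}+\frac{s^2+t^2}{u^2}+\frac{2s^2}{tu}\Big].
\]
The rest of the integrand is symmetric under $t\leftrightarrow u$, so this can be replaced by $16e^4(2s^2/t^2+1)$. With $\xi=q/2\mu$ and $t=-q^2$,
\[
s=2\mu^2[(1-\xi^2)(1-\cos\phi)+2\xi^2],\qquad \Delta^2=\frac{6q^2}{\mu^2}(1-\xi^2)(1-\cos\phi).
\]
After averaging over $\phi$, the integrand of $\Lambda$ is $\rho\,U(\xi)\,d\omega\,dq/q^2$, where
\[
U=(1-\xi^2)\big(\tfrac52+\xi^2+\tfrac52\xi^4\big)\quad(\xi<1),\qquad U=0\quad(\xi>1).
\]
Equation (\ref{Lam}) already contains $U(0)=\frac52$ for all large $q$. Since $\int_0^\infty\rho\,d\omega=\pi^2/3$, the correction is
\begin{equation}\label{hard}
\delta\Lambda=\frac{\pi^2}3\cdot\frac1{2\mu}\int_0^\infty\frac{d\xi}{\xi^2}\Big[U(\xi)-\frac52\Big]=-\frac{2\pi^2}{3\mu}.
\end{equation}

\section{Variational method}

\subsection{Leading-log bounds for all $\mu$}

Equations (\ref{var}), (\ref{LLa}) and (\ref{LLb}) give $\kappa=8\pi F/15$, with
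\begin{equation}\label{F}
F=\sup_\chi\int\Big\{2\sum_aS_a\chi_a-\sum_\pm\big[Aw_\pm\mathcal E(\chi_\pm)+Bg_\pm(\chi_\pm-\chi_\gamma)^2\big]\Big\}.
\end{equation}
No derivative of $\chi_\gamma$ appears, so we can complete the square in it:
\[
F=F_\gamma+\sup_{\chi_\pm}\int\Big\{\sum_\pm\big[2\sigma_\pm\chi_\pm-Aw_\pm\mathcal E(\chi_\pm)\big]-\frac{Bg_+g_-}{g_++g_-}(\chi_+-\chi_-)^2\Big\},
\]
\[
F_\gamma=\frac1B\int\frac{S_\gamma^2}{g_++g_-},\qquad \sigma_\pm=S_\pm+\frac{g_\pm S_\gamma}{g_++g_-}.
\]

A lower bound follows from $\chi_+=\chi_-\propto p^n$ with $n\ge0$. For an upper bound we replace the collision term by a smaller one that can be inverted, in the spirit of Ref.~\cite{JSW}. Expanding $\int w_\pm(p\chi'-n\chi)^2\ge0$ and integrating by parts gives
\begin{equation}\label{hardy}
\int w_\pm\mathcal E(\chi)\ge\int w_\pm V_\pm\chi^2,\qquad V_\pm=6-n-n^2+np\tanh\frac{p\mp\mu}2 .
\end{equation}
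Drop the term in $(\chi_+-\chi_-)^2$ and maximize pointwise. For every $\mu$,
\begin{equation}\label{bounds}
\frac{\big[\int p^n(S_++S_-+S_\gamma)\big]^2}{A(n^2+6)\int p^{2n}(w_++w_-)}\le F-F_\gamma\le\sum_\pm\int\frac{\sigma_\pm^2}{Aw_\pm V_\pm}.
\end{equation}
On the right, $n$ may be any number for which $V_\pm>0$; the choice $n=0$ is always allowed.

To evaluate the integrals that follow, put $\tau=\tanh(p/2)$ and $w=(1-\tau^2)/4$. Then $w'=-\tau w$, $\tau'=2w$ and $w_\gamma=w/\tau^2$. Every integral in the rest of this subsection and in the next reduces to the moments $m_{n,k}=\int p^nw\tau^k$. These are generated by
\begin{gather}
(k+2)\,m_{n,k+1}=k\,m_{n,k-1}+2n\,m_{n-1,k}\quad(n+k>0),\qquad m_{0,k}=\frac1{2k+2},\nonumber\\
m_{n,-2}=n!\,\zeta(n),\qquad m_{n,-1}=n!\,(1-2^{-n-1})\zeta(n+1),\label{mom}\\
m_{n,0}=n!\,(1-2^{1-n})\zeta(n),\qquad m_{1,0}=\ln2 .\nonumber
\end{gather}

At $\mu=0$, the choice $n=2$ in (\ref{bounds}) gives $187.4<\kappa<190.9$. For $\mu\to\infty$ take $n=0$. At fixed $p$ we have $g_++g_-\to p/\tau$ and $e^\mu w_\pm\to e^{\pm p}$. By dominated convergence,
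\begin{align*}
\mu^2e^{-\mu}F_\gamma&\to2\int\frac{p^5w^2}{\tau^3}=\frac{2\pi^4}3-\frac{\pi^6}{16}=4.8526,\\
\mu^2e^{-\mu}\sum_\pm\int\frac{\sigma_\pm^2}{6Aw_\pm}&\to\frac13\int\frac{p^6w^3}{\tau^4}=0.1729 .
\end{align*}
Therefore
\begin{equation}\label{growth}
8.13<\mu^2e^{-\mu}\kappa<8.43\qquad\mbox{for all sufficiently large }\mu .
\end{equation}

\subsection{Small chemical potential}

At $\mu=0$ we have $w_\pm=w$, $g_\pm=g=2pw/\tau$, $A=A_0=\pi^2/3$ and $B=B_0=\pi^2/8$. The maximizer of (\ref{F}) is $\chi_\pm=y/A_0$ and $\chi_\gamma=y/A_0+\delta$, where $\delta=2p^2/(\pi^2\tau)$ and
\begin{equation}\label{ode}
\mathcal Ly\equiv-p^2y''-(2p-p^2\tau)y'+6y=p^3\Big(1+\frac1{2\tau^2}\Big)\equiv\frac\sigma w .
\end{equation}
With the norm $\|y\|^2=\int w\mathcal E(y)$, its value is $F(0)=8\pi^2/3+6\|y\|^2/\pi^2$.

We approximate $y$ by
\[
\tilde y=\tfrac34p^2+\tau,
\]
which has the correct leading behavior at both ends. The residual is
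\[
R=\frac\sigma w-\mathcal L\tilde y=p^3\Big(1+\frac1{2\tau^2}-\frac{3\tau}2\Big)-4w(p^2\tau-p)-6\tau .
\]
The error $\epsilon=y-\tilde y$ satisfies $\|\epsilon\|^2=\int wR\epsilon$ and $\|\epsilon\|^2\ge6\int w\epsilon^2$. The Schwarz inequality and (\ref{mom}) then give
\[
\|\epsilon\|^2\le\frac16\int wR^2=\frac{0.19397}6,\qquad\mbox{so}\qquad \|\epsilon\|<0.18 .
\]
Also $\|y\|^2=2\int\sigma\tilde y-\|\tilde y\|^2+\|\epsilon\|^2=141.6336+\|\epsilon\|^2$. Hence
\begin{equation}\label{k0}
112.42<F(0)<112.45,\qquad 188.36<\kappa(0)<188.40,
\end{equation}
which encloses the numerical value $188.38$ of Ref.~\cite{AMY1}.

To second order in $\mu$,
\begin{align*}
w_\pm&=w\big[1\pm\mu\tau+\mu^2(\tfrac12-3w)\big],& A&=A_0\big[1+3\mu^2/\pi^2\big],\\
g_\pm&=g\big[1\pm\tfrac12\mu\tau+\tfrac14\mu^2\tau^2\big],& B&=B_0\big[1+(\pi^{-2}-\tfrac14)\mu^2\big].
\end{align*}
The exact ratios $w_\pm/w$ and $g_\pm/g$ are bounded and analytic near $\mu=0$, uniformly in $p$. So $F$ is analytic there, and it is even by charge conjugation. The first-order shift of the maximizer is odd under charge conjugation, $\chi_\pm\to\chi_\pm\pm\mu\psi$. Thus
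\[
F=F(0)+\mu^2(F_{\rm e}+F_{\rm o})+O(\mu^4),
\]
where $F_{\rm e}$ is evaluated on the unshifted solution and $F_{\rm o}$ is the gain from $\psi$.

The first of these is
\[
F_{\rm e}=\frac2{A_0}\int\Big[p^3w(1-6w)y-w\Big(\frac3{\pi^2}+\frac12-3w\Big)\mathcal E(y)\Big]-2B_0\int g\Big(\frac1{\pi^2}-w\Big)\delta^2 .
\]
Using $2p^3w=\frac43\sigma-\frac83p^3w^2/\tau^2$ and $\int\sigma y=\|y\|^2$, it becomes
\begin{equation}\label{Fe}
F_{\rm e}=\frac3{\pi^2}\Big[\Big(\frac13-\frac6{\pi^2}\Big)\|y\|^2+6N(y)-P(y)\Big]-\frac83+\frac{2\pi^2}3-\frac{\pi^4}{16},
\end{equation}
where
\[
N(y)=\int w^2\mathcal E(y),\qquad P(y)=\int p^3w^2\Big(12+\frac8{3\tau^2}\Big)y .
\]
The moments give $N(\tilde y)=3.69269$ and $P(\tilde y)=19.2960$. Replacing $\tilde y$ by $y$ changes $6N-P$ by $\int w^2H\epsilon+6N(\epsilon)$, where integration by parts gives
\[
H=p^3\Big(36\tau-12-\frac8{3\tau^2}\Big)+72wp^2\tau-48wp+72\tau,\qquad \int w^3H^2=72.23 .
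\]
By the Schwarz inequality, $|\int w^2H\epsilon|\le(72.3/6)^{1/2}\|\epsilon\|<0.63$. Since $w\le\frac14$, we also have $0\le6N(\epsilon)<0.049$. Equation (\ref{Fe}) now yields
\begin{equation}\label{Feb}
-13.33<F_{\rm e}<-12.92 .
\end{equation}

The terms containing $\psi$ are $2\ell(\psi)-Q(\psi)$, so $F_{\rm o}=\sup_\psi\ell(\psi)^2/Q(\psi)$. Here
\begin{align*}
Q(\psi)&=\frac{2\pi^2}3\|\psi\|^2+\frac{\pi^2}2\int\frac{pw}\tau\psi^2,\\
\ell(\psi)&=\int\Big[p^3w\Big(2+\frac1{2\tau^2}\Big)\tau\psi-2w\tau\mathcal E(y,\psi)\Big]
=\int p^2w\Big(4wy'-\frac p{2\tau}\Big)\psi .
\end{align*}
The last step uses (\ref{ode}) tested against $\tau\psi$.

Let $\tilde\ell$ denote $\ell$ with $\tilde y$ in place of $y$. Since $4pw<1$ and $Q\ge4\pi^2\int w\psi^2$,
\[
|\ell-\tilde\ell|\le\|\epsilon\|\sqrt Q/2\pi\le0.029\sqrt Q .
\]
For $\psi=p^2$ we find $\tilde\ell=-51.336$ and $Q=2088.5$, so $|\tilde\ell|/\sqrt Q=1.1233$. For general $\psi$, (\ref{hardy}) with $n=2$ and $1/\tau\ge\tau$ give $Q\ge(11\pi^2/6)\int pw\tau\psi^2$. Consequently
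\[
\frac{\tilde\ell^{\,2}}Q\le\frac6{11\pi^2}\int\frac{p^3w}\tau\Big(6wp+8w^2-\frac p{2\tau}\Big)^2=1.3424 .
\]
It follows that $1.19<F_{\rm o}<1.42$. Combining this with (\ref{k0}) and (\ref{Feb}),
\begin{equation}\label{c}
-0.108<c=\frac{F_{\rm e}+F_{\rm o}}{F(0)}<-0.102,
\end{equation}
which proves (\ref{main1}).

\subsection{Dense plasma beyond the leading logarithm}

We first solve the problem with M\o ller scattering alone, and then restore the other processes. Fix the additive constant in $h$ by requiring zero thermal average. Then (\ref{ans}) has $(\chi,S)=\mu^3[1+O(\mu^{-2})]/\pi^2$. Equations (\ref{var}) and (\ref{norm}) give
\[
\eta_{ee}=\frac{4\pi\mu^4}{45e^4(\Lambda_0+\delta\Lambda)}\big[1+O(\mu^{-2})\big],\qquad \Lambda_0=\min_h\Lambda[h].
\]

Write (\ref{Lam}) as
\[
\Lambda[h]=\int_0^\infty\frac{d\omega}\omega\,\rho\,\big[a_0+2a_1\bar\lambda+a_2\bar\lambda^2+a_3v\big],
\]
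where the $a_i$ depend only on $\omega/m_D$. Let $\mathcal A_i=\int_0^\infty a_i\,\rho\,d\omega/\omega$. A linear $h$ gives an upper bound on $\Lambda_0$. Dropping $a_3v\ge0$ and minimizing separately at each $\omega$ gives a lower bound:
\begin{equation}\label{sand}
\mathcal A_0-\int_0^\infty\frac{d\omega}\omega\,\rho\,\frac{a_1^2}{a_2}\le\Lambda_0\le\mathcal A_0-\frac{\mathcal A_1^2}{\mathcal A_2}.
\end{equation}
This holds for every $T/m_D$. For $\omega\gg m_D$ we have $X=\frac52$, $Y=\frac54$ and $W=\frac32$, so that $(a_0,a_1,a_2,a_3)\to(1,0,\frac16,\frac16)$. Thus $a_1$ is concentrated at $\omega\sim m_D$, and the gap in (\ref{sand}) stays bounded as $L\to\infty$. The optimal slope is $\lambda=-\mathcal A_1/\mathcal A_2=O(1/L)$, in place of the value $2$ used in Refs.~\cite{HP,Sh}.

The upper bound is in fact exact up to $O(L^{-3})$. To see this, write $h=\lambda x+r$ with $\int_{-\infty}^\infty w(x)r'\,dx=0$. For $\omega\ll1$, $r$ contributes only $O(\omega^2)$ to $\bar\lambda$. Its coupling to $a_1$ is therefore suppressed by a power of $m_D$, and its coupling to $\lambda$ through $a_2$ carries no logarithm. The term linear in $r$ is thus $O(\lambda)$. The term quadratic in $r$ is $(L/6)\int_{-\infty}^\infty w\,r'^2dx$ at leading order. This form has a gap above the constants: it is equivalent to $-\partial_x^2+\frac14-\frac12{\rm sech}^2(x/2)$, whose spectrum is $\{0\}\cup[\frac14,\infty)$. Second-order perturbation theory in $r$ then lowers $\Lambda$ by $O(\lambda^2/L)=O(L^{-3})$.

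To evaluate the $\mathcal A_i$, split the frequency integral at $m_D\ll\omega_0\ll1$. Above $\omega_0$ use $\int_{\omega_0}^\infty\rho\,d\omega/\omega\simeq1-\ln\omega_0$, and below it set $\rho=1$. For $I,J\in\{L,T\}$, and up to powers of $m_D$,
\begin{gather*}
\int_0^\infty\frac{d\omega}\omega\,\rho\;{\rm Re}\,G_IG_J^*=\ln\frac{z_\perp}{z\,m_D}+1+j_{IJ}(z),\\
j_{IJ}=-\frac12{\rm Re}\,\frac{\Pi_I\ln\Pi_I-\Pi_J^*\ln\Pi_J^*}{\Pi_I-\Pi_J^*}.
\end{gather*}
We need the moments of these functions with weight $z_\perp^2z^{2n}$, for $n=0,1,2$.

The moments of $j_{LL}$ and $j_{TT}$ follow from a dispersion relation, a method due to Aurenche, Gelis and Zaraket \cite{AGZ}. The integral in (\ref{Pi}) shows that $\Pi_L$ and $\Pi_T$ avoid the negative real axis for $z\notin[-1,1]$. So $\Psi_I=\Pi_I\ln\Pi_I$ is even and analytic off that cut, with $\Psi_I(0)=0$, and
\[
\Psi_I(z)-\Psi_I(\infty)=\frac2\pi\int_0^1\frac{v\,{\rm Im}\,\Psi_I(v+i0)}{v^2-z^2}\,dv .
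\]
On the cut, ${\rm Im}\,\Psi_L=-\pi zz_\perp^2j_{LL}$ and ${\rm Im}\,\Psi_T=\frac\pi2zz_\perp^2j_{TT}$. Hence the $n$th moments are the coefficients of $z^{-2n}$ in $\frac12\Psi_L$ and $-\Psi_T$. (For $n=0$, set $z=0$ in the dispersion relation.) Using $\Pi_L=\frac13-\frac2{15}z^{-2}-\frac2{35}z^{-4}-\cdots$ and $l=\ln3-1$, we obtain
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & n=0 & n=1 & n=2\\ \hline
\ln(z_\perp/zm_D)+1 & \frac23(L+\frac32) & \frac2{15}(L+\frac12) & \frac2{35}(L+\frac16)\\
j_{LL} & -\frac16\ln3 & \frac l{15} & \frac l{35}+\frac1{75}\\
j_{TT} & \frac13\ln3 & \frac l{15} & \frac l{35}-\frac1{150}\\
j_{LT} & K_0 & K_1 & K_2
\end{array}
\]

The constants $K_n=\int_0^1z_\perp^2z^{2n}j_{LT}\,dz$ are integrals of an elementary function. At the nodes of the six-point Gauss rule,
\[
\begin{array}{c|cccccc}
z&0.03377&0.16940&0.38069&0.61931&0.83060&0.96623\\ \hline
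j_{LT}&-0.02248&-0.11181&-0.20384&-0.20885&-0.06353&0.24165
\end{array}
\]
This gives $K_0=-0.0946$, $K_1=-0.0192$ and $K_2=-0.0058$. The five-point rule differs by less than $10^{-4}$ in each. Inserting the moments into (\ref{Lam}),
\begin{align}
\mathcal A_0&=L+\frac{1217}{600}-\frac{19\,l}{105}+K_0-4K_1+4K_2=L+1.97,\nonumber\\
\mathcal A_1&=\frac{83}{1200}-\frac l{105}+K_1-2K_2=0.0606,\label{As}\\
\mathcal A_2&=\frac L6+\frac{39}{800}+\frac{23\,l}{420}+K_2=\frac{L+0.29}6 .\nonumber
\end{align}

As a check, set $\lambda=2$, so that only the $n=0$ column enters. The $LL$, $TT$ and $LT$ parts are then proportional to $\ln(T/m_D)+\ln2+\frac32$ plus, respectively, $-\frac14\ln3$, $\frac12\ln3$ and $\frac32K_0$. The three constants are $1.9185$, $2.7425$ and $2.051$. Shternin's numerical values are $1.919$, $2.742$ and $2.052$ \cite{Sh}.

It remains to include photons, positrons and collinear processes. We do this by bounding (\ref{var}) from both sides, so that the splitting rates are never needed.

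For the lower bound, extend the optimal linear solution to all species:
\begin{equation}\label{inv}
\chi_\pm=\pm(1-\lambda)+\lambda p/\mu,\qquad \chi_\gamma=\lambda p/\mu .
\end{equation}
This is a combination of charge and energy, so (\ref{split}) vanishes identically. Processes with a positron, or with a photon of momentum of order $\mu$, are exponentially small in $\mu$. In the remaining Compton collisions $|t|/s=O(1/\mu)$, so $|\mathcal M|^2=8e^4(-s/u-u/s)\simeq16e^4$. Their phase space is of order one and $\Delta^2=O(\mu^{-2})$. They therefore add $O(e^4\mu^{-2})$ to (\ref{norm}), a relative correction of at most $O(\mu^{-4})$. So the full theory attains the viscosity given by the right side of (\ref{sand}), to this accuracy.

For the upper bound, discard the collinear terms, which can only increase $\eta$. In the Compton term separate the electron and photon parts of $\Delta$, using
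\[
(\Delta_e+\Delta_\gamma)^2\ge\tfrac12\Delta_\gamma^2-\Delta_e^2 .
\]
The $\Delta_e^2$ part is smaller than the M\o ller term by $\mu^{-4}$, the ratio of the matrix elements at $q\sim1$. In the $\Delta_\gamma^2$ part, the $q$ integral has length $2k_<$, and $P_2(\hat{\mathbf k}\cdot\hat{\mathbf k}')$ averages to $k_<^2/5k_>^2$ over it. Here $k_<$ and $k_>$ are the smaller and larger photon momenta. This part is therefore at least a positive constant times
\[
e^4\int_0^\infty\!dk\,dk'\;b(k)[1+b(k')]\,\frac{(k-k')\,k_<}{1-e^{k'-k}}\,\big[\chi_\gamma(k)^2+\chi_\gamma(k')^2\big].
\]
That in turn exceeds a $\mu$-independent multiple of $e^4\int p^2w_\gamma\chi_\gamma^2$. Photons thus add at most $O(e^{-4})$ to $\eta$. The same separation in Bhabha scattering leaves a positron contribution proportional to $e^{-\mu}$. Hence $\eta\le\eta_{ee}[1+O(L\mu^{-4})]$.

The two bounds agree to the order computed. Restoring $T$, for $m_D\ll T\ll\mu$ and $L\lesssim\mu^2/T^2$ we obtain
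\begin{gather}
\eta=\frac{4\pi\mu^4}{45e^4T\Lambda},\label{final}\\
\Lambda=L+1.97-\frac{0.022}{L+0.29}-\frac{2\pi^2T}{3\mu}+O(L^{-3})+O\Big(\frac{LT^2}{\mu^2}\Big),\nonumber
\end{gather}
up to the powers of $m_D/T$ neglected at leading order.

\section{Discussion and Outlook}

A small chemical potential lowers the leading-log viscosity of QED. It adds momentum carriers, but it increases the scattering rates by more. The disagreement with Ref.~\cite{LHL} is not caused by the trial function: with their choice, $\chi_+=\chi_-\propto p^2$ and $\chi_\gamma\propto p^2$, Eq.~(\ref{F}) gives $c=-0.123$. We confirm their boson-exchange factor $1+0.738\mu^2/T^2$, but two other entries differ:
\begin{itemize}
\item The fermion entry of their source vector should be $\frac{15}8+0.869\mu^2/T^2$, without the factor $\frac{15}8$ on the second term.
\item The fermion-exchange factor should be $1+(\frac{10}{3\pi^2}-\frac14)\mu^2/T^2$. Its coefficient is $0.088$, not $0.443$.
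\end{itemize}

By (\ref{c}) and (\ref{growth}), $\kappa$ has its minimum at nonzero $\mu$ and then grows exponentially. The growth arises because the conversion rate $B$ is exponentially small at large $\mu$, as noted for QCD in Ref.~\cite{DM1}. A gluon can still relax by gluon exchange, but a photon has no other logarithmically enhanced channel. The growth is a property of the limit $e\to0$ at fixed $\mu/T$. Once $L(\mu/T)^2e^{-\mu/T}\lesssim1$, ordinary Compton scattering limits the photon mean free path. The leading-log formula then fails in QED, and at large $\mu/T$ it is replaced by (\ref{final}).

In the dense plasma, the usual trial function $p^2$ pays for energy diffusion that the true solution avoids by being nearly flat across the Fermi surface. For $T/\mu\to0$, Eq.~(\ref{final}) exceeds the result of Refs.~\cite{HP,Sh} by $44\%$ at $T=3m_D$, by $49\%$ at $T=10m_D$, and by a factor $5/3$ asymptotically. This does not affect the cold regime $T\ll m_D$. There $z\ll1$, the dependence of (\ref{Lam}) on $h$ drops out, and the simple trial function is known to be adequate \cite{SY}. The bounds (\ref{sand}) cover the electron--electron part throughout the crossover.

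Equations (\ref{bounds}) and (\ref{c}) are strict inequalities for the leading-log functional. Equation (\ref{final}) is an asymptotic expansion within the leading-order kinetic theory, with remainders fixed by power counting. We have not obtained the complete leading order at $\mu\sim T$, where the splitting rates are needed. For the physical coupling, $m_D\simeq0.1\mu$ and the window $m_D\ll T\ll\mu$ is narrow, so the $T^2/\mu^2$ term is the next one to compute. Finally, (\ref{Lam}) depends on the gauge group only through $m_D$. The constants (\ref{As}) should therefore also provide an analytic large-$\mu$ check on the numerical QCD results of Ref.~\cite{DM2}.

\end{document}
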